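\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\bd}{\boldsymbol}
\newcommand{\xra}{\xrightarrow}

\swapnumbers
\theoremstyle{plain}
\newtheorem*{Theorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{chunk}[theorem]{}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Asymmetry over Gorenstein rings]
{Asymmetry of resolutions and of Ext\\ over Gorenstein rings: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Jorgensen and \c Sega: over suitable
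Gorenstein local rings with $\fm^4=0$ and codimension six, a module can have
constant Betti numbers and exponentially growing Bass numbers, or the reverse,
and the vanishing of Ext is not symmetric. The ring is defined by a cubic form
with nine terms, and a single elementary induction gives both the exponential
growth and the nonvanishing of Ext.
\end{abstract}

\maketitle

\section*{Introduction}

Let $(R,\fm,k)$ be a commutative Noetherian local ring, and put
$\codim R=\dim_k\fm/\fm^2-\dim R$. All modules in this paper are finitely
generated. The Betti numbers and the Bass numbers of a module $M$ are
\[
\beta_i^R(M)=\dim_k\Tor_i^R(k,M)\quad\text{and}\quad
\mu^i_R(M)=\dim_k\Ext^i_R(k,M).
\]
A sequence $\{c_i\}$ \emph{grows exponentially} if $a^i\le c_i\le b^i$ for some
real numbers $b\ge a>1$ and all large $i$.

Avramov and Buchweitz \cite{AB} proved that, over a complete intersection,
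interchanging $M$ and $N$ does not affect the rate of growth of
$\Ext^i_R(M,N)$. In particular, Betti and Bass numbers grow at the same rate,
and the eventual vanishing of Ext is a symmetric relation. Huneke and Jorgensen
\cite{HJ} extended the latter statement to a larger class of Gorenstein rings.
Jorgensen and \c Sega \cite{JS2} then showed that both statements fail for
Gorenstein rings in general. Our purpose is to give a simpler proof of their
result, over the same fields.

\begin{Theorem}[Jorgensen and \c Sega]
Let $k$ be a field containing a nonzero element that is not a root of unity.
One can find a Gorenstein local $k$-algebra $R$ with $\fm^4=0$ and
$\codim R=6$, and $R$-modules $E$, $M$, $N$, with $N$ of length two, such that:
\begin{enumerate}[\quad\rm(1)]
\item the Betti sequence of $M$ is constant and its Bass sequence grows
exponentially;
\item the Bass sequence of $E$ is constant and its Betti sequence grows
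exponentially;
\item $\Ext^i_R(M,N)=0$ and $\Ext^i_R(N,M)\ne0$ for every $i>0$.
\end{enumerate}
\end{Theorem}

Later work includes criteria for symmetric growth, due to Bergh and Jorgensen
\cite{BJ}, and restrictions on the Hilbert series of rings with $\fm^4=0$ that
admit asymmetric growth, due to Beck \cite{Be}. The only earlier proof of the
Theorem that we know is the original one, with which we now compare ours.

\subsection*{The ring}
The ring of \cite{JS2} is presented by fifteen quadrics. To see that it is
Gorenstein, one works out its products in degree three and exhibits a dual
cubic form annihilated by the quadrics. We start instead from a sparse cubic
form and apply Macaulay's classical construction (see \cite{IK}), so that the
Gorenstein property and the multiplication table are read off from the
definition. The form is chosen so that $R$ is the direct sum of a ring of
Gasharov and Peeva \cite{GP} and a module of length two which was used in
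\cite{JS1} to disprove a conjecture of Auslander; see Remark \ref{origin}.
Our $2\times2$ matrices, the method of proving exactness by counting
dimensions, the module $N$, and the proof of the vanishing in (3) are taken
from \cite{JS1} and \cite{JS2}.

\subsection*{Growth and nonvanishing}
As in \cite{JS2}, the growth comes from a quadratic syzygy annihilated by
linear forms whose products vanish. There it is detected by proving an
injectivity theorem for change of rings in Tor, and applying it to an auxiliary
Koszul algebra with known Poincar\'e series. The nonvanishing in (3) then
requires a comparison of long exact sequences over the two rings, and a
separate argument for $i=1$. Lemma \ref{double} replaces all of these steps.
It uses a relation $(t,x)(t,y)=0$ to write down $2^i$ minimal generators of the
$i$th syzygy of $E$, and one of them gives a nonzero class in $\Tor_i^R(E,N)$.

\medskip

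Parts (1) and (2) of the Theorem are proved in Section 1, and part (3) in
Section 2. Appendix A contains the short verification of the properties of the
ring, and explains its origin. Beyond linear algebra, the proofs use only
minimal free resolutions and Matlis duality.

\section{Asymmetric growth of Betti and Bass numbers}

In this section we define $R$, $E$ and $M$, and estimate the Betti and Bass
numbers of the two modules. Fix a nonzero $\alpha\in k$ that is not a root of
unity; for instance, take $k=\mathbb Q$ and $\alpha=2$.

\begin{chunk}
\label{define}
Let $R_1$ be a $k$-vector space with basis $t,u,v,x,y,z$, and let $R_2$ be its
dual space, with dual basis $T,U,V,X,Y,Z$. Let $\phi$ be the symmetric
trilinear form on $R_1$ whose only nonzero values on triples of basis vectors
are, up to permutation,
\begin{gather*}
\phi(t,v,z)=\phi(x,x,v)=\phi(y,y,v)=1,\qquad
\phi(x,x,z)=-\alpha,\qquad \phi(y,y,z)=-1,\\
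\phi(u,u,v)=\phi(u,u,x)=\phi(u,u,y)=\phi(u,u,z)=1.
\end{gather*}
On the graded vector space $R=k\oplus R_1\oplus R_2\oplus ks$, where $s$ has
degree three, define a graded multiplication with identity $1\in k$ by
\[
ab=\phi(a,b,-)\quad\text{and}\quad af=fa=f(a)s
\qquad\text{for $a,b\in R_1$ and $f\in R_2$.}
\]
The products of linear forms are thus given by the following table.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cccccc}
 &t&u&v&x&y&z\\ \hline
t&0&0&Z&0&0&V\\
u&0&V+X+Y+Z&U&U&U&U\\
v&Z&U&0&X&Y&T\\
x&0&U&X&V-\alpha Z&0&-\alpha X\\
y&0&U&Y&0&V-Z&-Y\\
z&V&U&T&-\alpha X&-Y&0
\end{array}
\]
\end{chunk}

\begin{proposition}
\label{ring}
With this product $R$ is a commutative Artinian Gorenstein local ring. It has
$\dim_kR=14$, $\fm^4=0$ and $\fm^2=R_2\oplus ks$; in particular, $\codim R=6$.
\end{proposition}

The proof is in Appendix A.

\begin{chunk}
\label{dual}
Write $L^*=\Hom_R(L,R)$. An Artinian Gorenstein local ring is the injective
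hull of its residue field. By Matlis duality, $(-)^*$ is therefore exact,
preserves length, and satisfies $L^{**}\cong L$; see \cite[\S3.2]{BH}.
Exactness and adjunction give
\[
\Ext^i_R(K,L^*)\cong\Tor_i^R(K,L)^*
\]
for all modules $K$, $L$ and all $i$. Taking $K=k$, we get
$\mu^i_R(L^*)=\beta_i^R(L)$, and hence also $\mu^i_R(L)=\beta_i^R(L^*)$.
\end{chunk}

\begin{chunk}
\label{modules}
For $i\ge0$ let $d_i\colon R^2\to R^2$ be multiplication by the matrix
\[
\begin{pmatrix}v&y\\ \alpha^ix&z\end{pmatrix},
\]
so that $d_i(a,b)=(va+yb,\ \alpha^ixa+zb)$. Set $E=\Ker d_1$ and $M=E^*$.
\end{chunk}

\begin{theorem}
\label{growth}
For every $i\ge0$ one has
\begin{enumerate}[\quad\rm(1)]
\item $\beta_i^R(M)=\mu^i_R(E)=2$;
\item $2^i\le\beta_i^R(E)=\mu^i_R(M)\le14^{i+1}$.
\end{enumerate}
\end{theorem}

We deduce this from two lemmas. The first contains the only calculation that
is needed.

\begin{lemma}
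\label{exact}
The module $E$ has dimension $14$ over $k$ and the following properties.
\begin{enumerate}[\quad\rm(1)]
\item The sequence
$0\to E\to R^2\xra{d_1}R^2\xra{d_2}R^2\xra{d_3}\cdots$ is exact.
\item The element $e=(U,0)$ lies in $E\smallsetminus\fm E$, and $te=xe=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $i\ge1$. For linear forms $a=a_tt+\dots+a_zz$ and $b=b_tt+\dots+b_zz$,
the table in \ref{define} gives the coordinates of the two components of
$d_i(a,b)$:
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c}
 &va+yb&\alpha^ixa+zb\\ \hline
T&a_z&b_v\\
U&a_u+b_u&\alpha^ia_u+b_u\\
V&b_y&\alpha^ia_x+b_t\\
X&a_x&\alpha^ia_v-\alpha^{i+1}a_z-\alpha b_x\\
Y&a_y+b_v-b_z&-b_y\\
Z&a_t-b_y&-\alpha^{i+1}a_x
\end{array}
\]
Since $\alpha^i\ne1$, the row $U$ vanishes exactly when $a_u=b_u=0$. The other
rows vanish exactly when
\[
a_t=a_x=a_z=b_t=b_v=b_y=0,\qquad b_x=\alpha^{i-1}a_v,\qquad b_z=a_y.
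\]
So the degree one part of $\Ker d_i$ has basis $(v,\alpha^{i-1}x)$, $(y,z)$.
These are the columns of $d_{i-1}$, whence $d_id_{i-1}=0$.

It follows that $d_i$ has rank $12-2=10$ on the degree one part of $R^2$. It
has rank $2$ in degree zero, as its columns are linearly independent over $k$.
It has rank $2$ in degree two, as $d_i(V,0)=(s,0)$ and $d_i(0,Z)=(0,s)$, and it
is zero in degree three. Thus $\dim_k\Ima d_i=14$ and
$\dim_k\Ker d_i=28-14=14$ for every $i\ge1$. Hence $\dim_kE=14$, and the
inclusions $\Ima d_i\subseteq\Ker d_{i+1}$ are equalities for $i\ge1$.

(2) The elements $t$, $v$, $x$ annihilate $U$, so $e\in E$ and $te=xe=0$. The
graded module $E$ is zero in degree zero, so the degree two part of $\fm E$ is
$R_1E_1$. We have just seen that $E_1$ is spanned by $(v,x)$ and $(y,z)$.
Because $uv=ux$ and $uy=uz$, the $R$-linear map
\[
R^2\to R,\qquad (a,b)\mapsto u(a-b)
\]
vanishes on $E_1$, and hence on $R_1E_1$. It sends $e$ to $s\ne0$, so
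$e\notin\fm E$.
\end{proof}

Let $(\bd F,\partial)$ be a minimal free resolution of $E$. Put $\Omega^0=E$,
and $\Omega^i=\partial(F_i)\subseteq\fm F_{i-1}$ for $i>0$. Set $w_i=x$ when
$i$ is even and $w_i=y$ when $i$ is odd. Since $t^2=tx=ty=xy=0$, the product of
the ideals $(t,w_i)$ and $(t,w_{i+1})$ is zero.

\begin{lemma}
\label{double}
For every $i\ge0$ the module $\Omega^i$ contains $2^i$ elements that are
linearly independent modulo $\fm\Omega^i$ and are annihilated by $t$ and $w_i$.
When $i>0$, one of them can be taken in $tF_{i-1}$.
\end{lemma}

\begin{proof}
For $i=0$ take the element $e$ of Lemma \ref{exact}(2). Suppose that $n=2^i$
such elements have been found in $\Omega^i$, and choose preimages
$f_1,\dots,f_n$ in $F_i$. These are linearly independent modulo $\fm F_i$, so
they form part of a basis of $F_i$. The $2n$ elements
\[
tf_1,\dots,tf_n,\quad w_if_1,\dots,w_if_n
\]
lie in $\Ker(F_i\to\Omega^i)=\Omega^{i+1}$ and are annihilated by $t$ and
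$w_{i+1}$. As $t$ and $w_i$ are linearly independent modulo $\fm^2$, the
displayed elements are linearly independent modulo $\fm^2F_i$, and therefore
modulo its submodule $\fm\Omega^{i+1}$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{growth}}]
The equalities between Betti and Bass numbers come from \ref{dual}. The
matrices $d_i$ have entries in $\fm$, so the dual of the sequence in Lemma
\ref{exact}(1) is a minimal free resolution of $M$. This proves (1). The lower
bound in (2) is given by Lemma \ref{double}. The upper bound follows from
$\beta_0^R(E)\le\dim_kE=14$ and
$\beta_{i+1}^R(E)\le\dim_kF_i=14\,\beta_i^R(E)$.
\end{proof}

\begin{remark}
Splicing $\bd F$ with the sequence of Lemma \ref{exact}(1) produces a minimal
exact complex of free modules
\[
\cdots\to F_1\to F_0\to R^2\xra{d_1}R^2\xra{d_2}\cdots
\]
whose dual is exact as well. This complex and its dual are thus complete
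resolutions with ranks that are constant in one direction and grow
exponentially in the other.
\end{remark}

\section{One-sided vanishing of Ext}

We keep the notation of Section 1. Set $N=R/J$, where
\[
J=(t,\,u,\,v-x,\,y-x,\,z-x)+\fm^2.
\]
The classes of $1$ and $x$ form a $k$-basis of $N$. On this module $t$ acts as
zero, while $v$, $y$ and $z$ all act as $x$ does. Together with Theorem
\ref{growth}, the next result completes the proof of the Theorem in the
introduction.

\begin{theorem}
\label{ext}
For every $i>0$ one has
\begin{enumerate}[\quad\rm(1)]
\item $\Ext^i_R(M,N)=0$;
\item $\Ext^i_R(N,M)\ne0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The maps $d_j^*$ with $j\ge1$ are the differentials of a free resolution of
$M$, so
\[
\Ext^i_R(M,N)\cong\Ker(d_{i+1}\otimes_RN)/\Ima(d_i\otimes_RN).
\]
For $j\ge1$ the endomorphism $d_j\otimes_RN$ of $N^2$ is $x$ times the
invertible scalar matrix
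$\bigl(\begin{smallmatrix}1&1\\ \alpha^j&1\end{smallmatrix}\bigr)$. Its kernel
and its image are therefore both equal to $xN^2$.

(2) By \ref{dual} we have $\Ext^i_R(N,M)\cong\Tor_i^R(N,E)^*$, so it suffices
to show that $\bd F/J\bd F$ has nonzero homology in degree $i$. Lemma
\ref{double} provides $f\in F_i$ with $\partial f\in tF_{i-1}$ and
$\partial f\notin\fm\Omega^i$. Since $t\in J$, the first condition makes the
class of $f$ a cycle in $\bd F/J\bd F$. The second gives $f\notin\fm F_i$. As
$\partial(F_{i+1})+JF_i\subseteq\fm F_i$, this cycle is not a boundary.
\end{proof}

\begin{remark}
The same proof gives examples with $\fm^4=0$ in every codimension $c\ge6$.
Replace $u$ by basis vectors $u_1,\dots,u_{c-5}$, with $\phi(u_j,u_j,w)=1$ for
$w\in\{v,x,y,z\}$, and put all the $u_j$ in $J$. In the proof of Lemma
\ref{exact} the row $U$ is then repeated once for each $j$, so for $i\ge1$ the
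map $d_i$ has rank $2+(2c-2)+2=\dim_kR$. The remaining arguments apply with
$u_1$, $U_1$ and $2c+2$ in place of $u$, $U$ and $14$.
\end{remark}

\appendix
\section{}

We check that \ref{define} does define a ring with the stated properties.

\begin{proof}[Proof of Proposition {\rm\ref{ring}}]
The product is commutative because $\phi$ is symmetric. For degree reasons,
associativity has to be checked only for $a,b,c\in R_1$, and there
$(ab)c=\phi(a,b,c)s=a(bc)$. Thus $R$ is a graded local algebra of dimension
$1+6+6+1$ over $k$, with $\fm=R_1\oplus R_2\oplus ks$ and $\fm^4=0$. The
pairings $R_j\times R_{3-j}\to ks$ are perfect by construction, so the socle is
$ks$ and $R$ is Gorenstein. Finally,
\[
T=vz,\quad U=uv,\quad V=tz,\quad X=vx,\quad Y=vy,\quad Z=tv,\quad s=tT,
\]
so $\fm^2=R_2\oplus ks$.
\end{proof}

\begin{remark}
\label{origin}
The following description, which is not used in the proofs, accounts for the
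choice of $\phi$. The subalgebra $A$ of $R$ generated by $v,z,x,y,t$ has
dimension $12$ over $k$. These five elements, in this order, satisfy the ten
defining relations of the $12$-dimensional Gorenstein algebra of Gasharov and
Peeva \cite{GP}, as listed in \cite[\S2]{JS1}, so $A$ is that algebra. It is
shown in \cite[\S\S2--3]{JS1} that the matrices $d_i$, taken for all
$i\in\mathbb Z$, form an exact complex over $A$, and that tensoring this complex
with $N$ creates homology only at the two terms adjacent to $d_0$. The four
values of $\phi$ that involve $u$ build $N$ into the ring: as $A$-modules,
\[
R=A\oplus(ku\oplus kU)\cong A\oplus N.
\]
Over $R$ the complex therefore loses exactness only next to $d_0$, and this
produces the extra generator $e$ of Lemma \ref{exact}(2).
\end{remark}

\begin{thebibliography}{9}

\bibitem{AB}
L.~L.~Avramov and R.-O.~Buchweitz, \emph{Support varieties and cohomology over
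complete intersections}, Invent. Math. \textbf{142} (2000), 285--318.

\bibitem{Be}
K.~A.~Beck, \emph{Eventually linear partially complete resolutions over a local
ring with $\fm^4=0$}, arXiv:1212.0282.

\bibitem{BJ}
P.~A.~Bergh and D.~A.~Jorgensen, \emph{On growth in totally acyclic minimal
complexes}, arXiv:0904.2847.

\bibitem{BH}
W.~Bruns and J.~Herzog, \emph{Cohen--Macaulay rings}, revised edition,
Cambridge Stud. Adv. Math. \textbf{39}, Cambridge Univ. Press, 1998.

\bibitem{GP}
V.~N.~Gasharov and I.~V.~Peeva, \emph{Boundedness versus periodicity over
commutative local rings}, Trans. Amer. Math. Soc. \textbf{320} (1990),
569--580.

\bibitem{HJ}
C.~Huneke and D.~A.~Jorgensen, \emph{Symmetry in the vanishing of Ext over
Gorenstein rings}, Math. Scand. \textbf{93} (2003), 161--184.

\bibitem{IK}
A.~Iarrobino and V.~Kanev, \emph{Power sums, Gorenstein algebras, and
determinantal loci}, Lecture Notes in Math. \textbf{1721}, Springer, 1999.

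\bibitem{JS1}
D.~A.~Jorgensen and L.~M.~\c Sega, \emph{Nonvanishing cohomology and classes of
Gorenstein rings}, Adv. Math. \textbf{188} (2004), 470--490.

\bibitem{JS2}
D.~A.~Jorgensen and L.~M.~\c Sega, \emph{Asymmetric complete resolutions and
vanishing of Ext over Gorenstein rings}, Int. Math. Res. Not. \textbf{2005},
no.~56, 3459--3477.

\end{thebibliography}

\end{document}
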